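# Pair-product actions of fourth and sixth order for path integral simulations

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective propagator (EPr) method builds the weight of a ring polymer from exact two-particle density matrices. For more than two particles its error decays only as $P^{-2}$ with the Trotter number $P$, whereas the higher-order approximant (HOA) of Takahashi and Imada converges as $P^{-4}$. We show that this drawback can be removed without any three-body term. Two positive actions are constructed that factorize over pairs, are exact for a dimer, and need no corrected estimator for radial distribution functions. The first evaluates the usual pair density matrix at shifted arguments and converges as $P^{-4}$. The second converges as $P^{-6}$. Both orders are proven for smooth periodic pair potentials. At bounded coordination number, the sixth-order bound on the free energy per particle is uniform in system size and temperature. Error constants are derived for the harmonic chain.

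## I. INTRODUCTION

Path integral Monte Carlo [1,2] represents each quantum particle by a ring polymer of $P$ beads. The computing time grows at least linearly with $P$, so the convergence rate of the action determines how closely the quantum limit can be approached.

Krajewski and Müser [3] compared the primitive algorithm (PA) with two improvements, HOA [4] and EPr [2,5]. EPr has several attractive properties. It is exact for a dimer, its weight is a product over pairs, and observables diagonal in real space can be read directly from the beads. However, they found it to converge only as $P^{-2}$, and they recommended HOA whenever many-body correlations matter. The second-order error has since been regarded as inherent in the pair-product propagator [6]. The known remedy is an explicit three-body polarization term [2].

Other routes to fast convergence fall into three groups.

(i) Forward factorizations with a squared force reach fourth order [7] and cannot exceed it for general potentials [8]. Sixth order then requires tuning to the system [7] or further commutators [9].

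(ii) Short-time expansions [10], cumulant expansions [11] and multi-product extrapolation [6] reach any order. They do not factorize over pairs, and the extrapolated weights are not strictly positive.

(iii) Actions linear in the potential, such as partial averaging [12] and Predescu's direct approximations [13], do factorize. They are not exact for a dimer, and the highest published order known to us is four [13].

In this study, we construct pair-product actions of fourth and sixth order that keep the properties of EPr listed above. The second converges faster than HOA and than all the factorizing actions just mentioned. The missing many-body terms are generated when beads shared by different pairs are integrated out.

Three earlier ideas are used. Transformations that leave the trace unchanged underlie the analysis of HOA in Ref. [14]. Wick ordering with respect to the Brownian bridge corresponds to partial averaging [12]. Matching bridge moments with finitely many Gaussian variables in a Legendre basis is due to Predescu [13].

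The actions are defined in Sec. II. Their convergence is proven in Sec. III, where they are also applied to the harmonic chain. Section IV is a summary.

## II. METHODS

### A. Effective propagator approach

Consider $N$ distinguishable particles in a periodic box. With $\hbar=1$ and mass-weighted coordinates $x$,

$$
H=-\tfrac12\nabla^2+V,\qquad V=\sum_a v_a(r_a). \tag{1}
$$

Here $a$ labels the interacting pairs, with separations $r_a$ and reduced masses $\mu_a$. The $v_a$ are periodic and infinitely differentiable. Kernels are written in unwrapped coordinates, and traces include the sum over windings. The time step is $\tau=\beta/P$.

Write the density matrix as $\rho=\rho_0e^{-U[V]}$, where $\rho_0$ is the free one. The Feynman–Kac formula reads

$$
U[V](x,x';t)=-\ln\mathbb E\exp\Big\{-t\int_0^1V\big(\bar x(s)+\sqrt t\,b(s)\big)\,ds\Big\}. \tag{2}
$$

Here $\bar x(s)=(1-s)x+sx'$, and $b$ is a Brownian bridge with covariance $c(s,s')=\min(s,s')-ss'$. Let $\bar V_s=\mathbb E\,V(\bar x(s)+\sqrt t\,b(s))$. The cumulant expansion gives $U=U_1+U_2+O(t^5)$, uniformly in $x$ and $x'$, with

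$$
U_1=t\int\bar V_s\,ds,\qquad
U_2=-\iint\Big[\frac{t^3}{2}\,c\,\nabla\bar V_s\cdot\nabla\bar V_{s'}+\frac{t^4}{4}\,c^2\,\mathrm{tr}\big(\nabla\nabla\bar V_s\,\nabla\nabla\bar V_{s'}\big)\Big]ds\,ds'. \tag{3}
$$

The higher cumulants are $O(t^5)$ because the fluctuating part of the exponent is a Gaussian variable of order $t^{3/2}$ plus terms of order $t^2$.

EPr replaces $U[V]$ by $\sum_aU[v_a]$. It thereby omits $-(t^3/24)\sum_{a\ne b}\nabla v_a\cdot\nabla v_b$, which causes its second-order error.

We speak of a *pair-product action* if the weight of the ring polymers is the free weight times $\prod_a e^{-u_a}$. Each $u_a$ must be real, depend only on the separations of pair $a$ on the time slices, and be determined by $v_a$ and $\mu_a$ alone.

### B. Two-link action (EPr4)

Let $P$ be even and group the links into blocks of two. For one pair with separations $r_0,r_1,r_2$ in a block, define

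$$
\tilde r_1=r_1+\frac{\tau^2}{\mu}\Big[\alpha\nabla v(r_1)+\frac\sigma2\big(\nabla v(r_0)+\nabla v(r_2)\big)\Big], \tag{4}
$$

$$
\alpha=\frac{\sqrt2-1}{6},\qquad \alpha+\sigma=\frac1{\sqrt3}-\frac12 . \tag{5}
$$

Let $\rho_v$ and $\rho_{\rm f}$ be the exact and the free density matrix of the relative motion. The factor of this pair and block is

$$
e^{-u}=\frac{\rho_v(r_0,\tilde r_1;\tau)\,\rho_v(\tilde r_1,r_2;\tau)}{\rho_{\rm f}(r_0,r_1;\tau)\,\rho_{\rm f}(r_1,r_2;\tau)}\;\det\frac{\partial\tilde r_1}{\partial r_1}. \tag{6}
$$

This requires only the tables of an ordinary EPr simulation and two derivatives of $v$.

The map $r_1\mapsto\tilde r_1$ is bijective with positive determinant if $\alpha\tau^2\|\nabla\nabla v\|_\infty<\mu$. For a dimer, one can then integrate over $\tilde r_1$ instead of $r_1$ and obtains exactly $\rho_v(r_0,r_2;2\tau)$.

To have this property for every $\tau$, replace $\tau^2$ in Eq. (4) by $\tau^2/(1+\tau^2\|\nabla\nabla v\|_\infty/\mu)$. The shift changes by $O(\tau^4)$, which does not affect the order.

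### C. Eight-link action (EPr6)

Let $P$ be a multiple of eight and use blocks of duration $h=8\tau$. Given the end points $x,x'$ of a block, its seven interior beads are Gaussian under the free weight. Their normalized normal modes are independent standard normal vectors $\xi_1,\dots,\xi_7$. With $\bar V_s$ taken at $t=h$, define the linear functional

$$
Y[V]=\sum_{m=0}^4\frac{h^{1+m/2}}{m!}\int_0^1ds\sum_{k_1,\dots,k_m}a_m(s)_{k_1\dots k_m}\,
{:}(\xi_{k_1}\!\cdot\nabla)\cdots(\xi_{k_m}\!\cdot\nabla){:}\,\bar V_s . \tag{7}
$$

The colons denote Wick ordering, and $a_0=1$. The symmetric tensors $a_m(s)$ do not depend on the system. They are given in Sec. III B 2.

To keep the weight integrable, choose a smooth function $\theta$ with $\theta(y)=y$ for $|y|\le1$ that is constant for large $|y|$. Let $Y^{(0)}$ be the $m=0$ term, and set

$$
Y_a=Y^{(0)}[v_a]+h\,\theta\Big(\frac{Y[v_a]-Y^{(0)}[v_a]}{h}\Big),\qquad F_a=-\ln\mathbb E\,e^{-Y_a},
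$$

$$
u_a=Y_a-F_a+U[v_a](x,x';h). \tag{8}
$$

All three terms of $u_a$ involve only the relative coordinates of pair $a$. Integrating out the interior beads gives the block propagator

$$
K(x,x')=\rho_0(x,x';h)\;\mathbb E\prod_ae^{-u_a}. \tag{9}
$$

For a dimer, $K=\rho$ at every $h$ by construction.

## III. RESULTS

### A. Convergence of the two-link action

*At fixed $N$ and $\beta$, the partition function of EPr4 has an error $O(P^{-4})$. So does the average of any smooth observable $O(x)$ evaluated directly on the even slices.*

To prove this, apply the transformation (4) to the whole system:

$$
y_1=x_1+\chi,\qquad \chi=\tau^2\Big[\alpha\nabla V(x_1)+\frac\sigma2\big(\nabla V(x_0)+\nabla V(x_2)\big)\Big].
$$

It is bijective for small $\tau$. Let $S_0$ be the spring action of a block, and define

$$
I[V]=S_0(x_0,y_1,x_2)-S_0(x_0,x_1,x_2)+U[V](x_0,y_1)+U[V](y_1,x_2)-\ln\det\frac{\partial y_1}{\partial x_1}. \tag{10}
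$$

The weight $e^{-S_0-I[V]}$ is the exact weight in the variables $x_0,y_1,x_2$. Moreover, $I[v_a]=u_a$. Hence EPr4 is the exact weight multiplied, in each block, by $e^R$ with

$$
R=I[V]-\sum_aI[v_a].
$$

Terms linear in the potential cancel in $R$. The quadratic part of $I$ is

$$
I_2=U_2(x_0,x_1)+U_2(x_1,x_2)+\chi\cdot\nabla_1\big[U_1(x_0,x_1)+U_1(x_1,x_2)\big]+\frac{|\chi|^2}{\tau}+\frac{\alpha^2\tau^4}{2}\,\mathrm{tr}\big(\nabla\nabla V(x_1)\big)^2. \tag{11}
$$

All other terms are uniformly $O(\tau^5)$. They come from the remainder of Eq. (3), the second-order change of $U_1$, the first-order change of $U_2$, and the higher terms of the determinant. Replacing $x_1$ by $y_1$ in $I_2$ also costs only $O(\tau^5)$.

It remains to average $I_2$ with the exact weight. For a function $\Phi(x_0,x_1,x_2)$ with bounded derivatives, define

$$
(\mathcal B_\Phi\psi)(x_0)=\iint\rho(x_0,x_1;\tau)\,\rho(x_1,x_2;\tau)\,\Phi\,\psi(x_2)\,dx_1dx_2 .
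$$

If $\Phi$ is symmetric under $x_0\leftrightarrow x_2$ and $\Phi(x,x,x)=0$, then

$$
\mathcal B_\Phi\psi=-\frac\tau2\sum_{i<j}|i-j|\,(\nabla_i\cdot\nabla_j\Phi)(x,x,x)\,\psi+O\big(\tau^2\|\psi\|_{C^4}\big). \tag{12}
$$

To see this, expand in the Brownian increments, whose covariance is $\tau(i+j-|i-j|)/2$. At coinciding points the assumptions give $\sum_i\nabla_i\Phi=0$ and $\nabla_0\Phi=\nabla_2\Phi$, so $\sum_i i\,\nabla_i\Phi=0$. This identity removes the term containing $\nabla\psi$, and its divergence removes the part $i+j$ of the covariance. Odd moments vanish. The first-order term of the Feynman–Kac factor multiplies $\Phi(x,x,x)=0$.

We now evaluate the value at coinciding points and the right-hand side of Eq. (12) term by term. Put $W=|\nabla V|^2$ and $Q=\mathrm{tr}(\nabla\nabla V)^2$. A product of two gradients, taken at the points $\sum p_ix_i$ and $\sum p_j'x_j$, contributes

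$$
W-\tfrac12\tau Q\sum_{i,j}|i-j|\,p_ip_j' . \tag{13}
$$

For a gradient at $\bar x(s)$, Eq. (12) also produces the term $-\frac\tau2s(1-s)\nabla^2\nabla V$. It cancels against the Gaussian smoothing in $\bar V_s$.

For two points on the same link, the sum in Eq. (13) equals $|s-s'|+2c$. The required integrals are

$$
\iint c=\tfrac1{12},\qquad \iint c\,|s-s'|=\tfrac1{60},\qquad \iint c^2=\tfrac1{90}.
$$

The derivative $\nabla_1U_1$ averages $\nabla\bar V_s$ over both links with a triangular weight. The averaged sum in Eq. (13) is $1/3$ if the other gradient sits at $x_1$, and $1$ if it sits at $x_0$ or $x_2$. The contributions to Eq. (11) are therefore:

| Term | Coefficient of $\tau^3W$ | Coefficient of $\tau^4Q$ |
|---|---|---|
| both $U_2$ | $-1/12$ | $1/72$ |
| $\chi\cdot\nabla_1U_1$ | $\alpha+\sigma$ | $-\alpha/6-\sigma/2$ |
| $\chi^2/\tau$ | $(\alpha+\sigma)^2$ | $-\alpha\sigma-\sigma^2/2$ |
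| determinant | $0$ | $\alpha^2/2$ |

The first column sums to zero if $(\alpha+\sigma)^2+(\alpha+\sigma)=1/12$. This is also the condition $\Phi(x,x,x)=0$ needed in Eq. (12). The second column then sums to $\alpha^2+\alpha/3-1/36$. Equation (5) solves both conditions.

The cancellation holds for every potential in $I_2$, whatever the potential in $\rho$. It thus applies to $I_2[V]$ and to each $I_2[v_a]$, and

$$
\|\mathcal B_R\psi\|_\infty\le C\tau^5\|\psi\|_{C^4}.
$$

The unnormalized exact average of $OR$ is $\mathrm{Tr}[\mathcal B_R\,e^{-t'H}Oe^{-tH}]$, with $t+t'=\beta-2\tau$. The kernel of $e^{-t'H}Oe^{-tH}$ has uniformly bounded derivatives. Indeed, one exponential is smoothing and the other is bounded on every Sobolev space. Each block therefore contributes $O(\tau^5)$, and all blocks together contribute $O(\tau^4)$.

Finally, $|R|\le C\tau^3$ implies $e^{\sum R}=1+\sum R+O(\tau^4)$. This proves the statement, with $O=1$ giving the partition function.

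### B. Convergence of the eight-link action

*Suppose each particle belongs to at most $n_c$ interacting pairs. There are constants $\tau_0$ and $C$, independent of $N$ and $\beta$, such that for $\tau\le\tau_0$*

$$
\Big|\ln\frac{K(x,x')}{\rho(x,x';h)}\Big|\le Ch^7\sum_{n=1}^N(1+|\eta_n|)^{14},\qquad \eta=\frac{x'-x}{\sqrt h}, \tag{14}
$$

$$
|\ln Z_P-\ln Z|\le CN\beta\,\tau^6 . \tag{15}
$$

*The constants depend only on $n_c$, the masses, the box, and bounds on finitely many derivatives of the $v_a$. At fixed $N$ and $\beta$, the density on the block boundaries, and hence the uncorrected histogram for $g(r)$, has an error $O(P^{-6})$.*

A system in which all pairs interact is included with $n_c=N-1$.

#### 1. Order conditions

Let $F=-\ln\mathbb E\exp(-\sum_aY_a)$. Equations (8) and (9) give

$$
\ln(K/\rho)=\big(U[V]-F\big)-\sum_a\big(U[v_a]-F_a\big). \tag{16}
$$

It is thus enough to compare $F$ with $U$, since the last terms are the special case of a single pair. We expand both in $\varepsilon=\sqrt h$ at fixed $\eta$ and fixed midpoint $(x+x')/2$. The function $\theta$ does not affect the Taylor coefficients.

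Let $\ell_j$ be the orthonormal Legendre polynomials on $[0,1]$, and let $e_1,e_2,\dots$ be an orthonormal basis. Define

$$
\phi_k(s)=\int_0^s\ell_k=\frac{\ell_{k+1}(s)}{2\sqrt{(2k+1)(2k+3)}}-\frac{\ell_{k-1}(s)}{2\sqrt{(2k-1)(2k+1)}},\qquad \phi=\sum_{k\ge1}\phi_ke_k. \tag{17}
$$

The bridge can be written as $b=\sum_{k\geq1}\phi_k\xi_k$. The exact exponent in Eq. (2) therefore has an expansion of the form (7), with all $m$ and $k$ included and $a_m(s)$ replaced by $\phi(s)^{\otimes m}$. Introduce the moments

$$
A_m^j=\int_0^1\ell_j\,\phi^{\otimes m}\,ds,\qquad a_m^j=\int_0^1\ell_j\,a_m\,ds,
$$

where the upper index is a label.

By Wick's theorem, $U$ and $F$ are sums over the same connected graphs, and no edge joins a vertex to itself. Each edge contracts one spatial index and one mode index. Only the contraction of the mode indices differs between $U$ and $F$.

The coefficient of $\varepsilon^j$ in $\bar V_s$ is a polynomial in $s$ of degree at most $j$. Hence a graph with $n$ vertices, $E$ edges and moment labels $j_1,\dots,j_n$ first appears at order $\varepsilon^{2n+2E+\sum j_i}$.

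The one-vertex graph is reproduced exactly. Connected graphs with four or more vertices start at $\varepsilon^{14}$. Thus $F$ and $U$ agree through $\varepsilon^{13}$ if the following numbers are the same for $a$ and $A$:

$$
\begin{aligned}
&\text{(a)}\quad\langle a_m^i,a_m^j\rangle, && m=1,\dots,4,\quad i+j\le9-2m,\\
&\text{(b)}\quad\langle a_1^i\otimes a_1^j,a_2^l\rangle, && i+j+l\le3,\\
&\text{(c)}\quad\mathrm{Tr}\,(a_2^ia_2^ja_2^l), && i+j+l\le1,\\
&\text{(d)}\quad\langle a_1^i\otimes a_2^j,a_3^l\rangle, && i+j+l\le1 .
\end{aligned} \tag{18}
$$

These are the two-vertex graphs, the chain of three vertices, the triangle, and the chain with one doubled edge. The brackets denote the Euclidean product of tensors.

#### 2. Solution of the order conditions

The reflection $e_k\to(-1)^{k+1}e_k$ maps $\phi(s)$ to $\phi(1-s)$, so it multiplies $A_m^j$ by $(-1)^j$. We choose $a_m^j$ with the same parity. Every condition with an odd sum of labels then reads $0=0$.

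Let $\Pi$ project every tensor index onto $e_1,\dots,e_5$, and let $Z_m^j=A_m^j-\Pi A_m^j$ be the discarded part. We set

$$
a_m(s)=\big(\Pi\phi(s)\big)^{\otimes m}+\sum_j\ell_j(s)\,\zeta_m^j . \tag{19}
$$

The corrections $\zeta_m^j$ satisfy $\Pi\zeta_m^j=0$ and use the two remaining modes, the odd $e_6$ and the even $e_7$. All corrections not listed below are zero.

*Tensors with $m=1$.* By Eq. (17), $A_1^j$ lies in the span of $e_{j-1}$ and $e_{j+1}$, with $e_0$ and $e_{-1}$ omitted. Hence $a_1^j=A_1^j$ for $j\le4$. This gives (a) for $m=1$. It also gives (b), because the $\zeta_2^j$ will involve only $e_6$ and $e_7$.

For $m\ge2$, condition (a) reduces to $\langle\zeta_m^i,\zeta_m^j\rangle=\langle Z_m^i,Z_m^j\rangle$.

*Tensors with $m=2$.* The nonzero elements of the symmetric matrix $M=A_2^0$ are

$$
M_{kk}=\frac1{2(2k-1)(2k+3)},\qquad M_{k,k+2}^2=\frac1{16(2k+3)^2(2k+1)(2k+5)}.
$$

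Its eigenvalues are those of the kernel $c$, namely $(\pi n)^{-2}$. Therefore $\mathrm{Tr}M^2=1/90$ and $\mathrm{Tr}M^3=1/945$.

Take $\zeta_2^0=\lambda_6\,e_6\otimes e_6+\lambda_7\,e_7\otimes e_7$. Condition (a) with $i=j=0$ and condition (c) become

$$
\begin{aligned}
\lambda_6^2+\lambda_7^2&=\tfrac1{90}-\mathrm{Tr}(\Pi M)^2=4.5506\ldots\times10^{-5},\\
\lambda_6^3+\lambda_7^3&=\tfrac1{945}-\mathrm{Tr}(\Pi M)^3=2.5817\ldots\times10^{-7}.
\end{aligned} \tag{20}
$$

In polar coordinates they require $\cos^3\vartheta+\sin^3\vartheta=0.841\ldots$. The left side falls from $1$ to $1/\sqrt2$ on $[0,\pi/4]$, so a solution exists. It is $\lambda_6\approx6.216\times10^{-3}$ and $\lambda_7\approx2.621\times10^{-3}$.

The diagonal matrices on $e_6,e_7$ form a plane. In this plane choose $\zeta_2^2$ such that $\zeta_2^0,\zeta_2^2$ have the same Gram matrix as $Z_2^0,Z_2^2$. The remaining conditions (a) for $m=2$ are met by

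$$
\zeta_2^1=\|Z_2^1\|\,\frac{e_6\otimes e_7+e_7\otimes e_6}{\sqrt2},\qquad
\zeta_2^3=\frac{\langle Z_2^1,Z_2^3\rangle}{\|Z_2^1\|^2}\,\zeta_2^1,\qquad
\zeta_2^4=\frac{\langle Z_2^0,Z_2^4\rangle}{\|Z_2^0\|^2}\,\zeta_2^0 .
$$

*Tensors with $m=3$.* Since $A_1^0\propto e_1$, condition (d) becomes

$$
\langle e_1\otimes\zeta_2^0,\zeta_3^0\rangle=\langle e_1\otimes Z_2^0,Z_3^0\rangle\equiv G .
$$

Both $\zeta_2^0$ and $Z_2^0$ annihilate $e_1$, the latter because $Me_1$ lies in the span of $e_1$ and $e_3$. The symmetrizations of $e_1\otimes\zeta_2^0$ and $e_1\otimes Z_2^0$ therefore have the same norm, $\|Z_2^0\|/\sqrt3$.

Put $\gamma=\sqrt3\,G/\|Z_2^0\|$. The Cauchy–Schwarz inequality gives $|\gamma|\le\|Z_3^0\|$. Let $\hat n$ be the normalized symmetrization of $e_1\otimes\zeta_2^0$. Conditions (a) for $m=3$ and (d) are solved by

$$
\zeta_3^0=\gamma\,\hat n+\sqrt{\|Z_3^0\|^2-\gamma^2}\;e_7^{\otimes3},\qquad
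\zeta_3^1=\|Z_3^1\|\,e_6^{\otimes3},\qquad
\zeta_3^2=\frac{\langle Z_3^0,Z_3^2\rangle}{\|Z_3^0\|^2}\,\zeta_3^0 .
$$

*Tensors with $m=4$.* Take $\zeta_4^0=\|Z_4^0\|\,e_7^{\otimes4}$.

All corrections have the required parity, so Eq. (18) is satisfied. The scalar products entering them are elementary integrals, such as

$$
\langle Z_m^i,Z_m^j\rangle=\iint\ell_i(s)\,\ell_j(s')\,\big[c^m-c_5^m\big]\,ds\,ds',\qquad c_5=\sum_{k\le5}\phi_k(s)\phi_k(s').
$$

#### 3. Error bounds

We first bound the Taylor remainder. Both $U[V]$ and $F$ have the form $-\ln\mathbb E\prod_a(1+g_a)$. Each $g_a$ depends on the random variables of two particles, and different particles are independent.

We have $|g_a|\le C\varepsilon^2$. For $k\le14$ and each fixed $q$, the $L^q$ norm of $\partial_\varepsilon^kg_a$ is at most $C(1+|\eta_a|)^k$. Here $|\eta_a|$ is the sum of the two $|\eta_n|$ of the pair.

The cluster expansion [15] writes the logarithm as a sum over connected clusters. Each term is a combinatorial coefficient times a product of averages $\mathbb E\prod g_a$ over connected sets of pairs. We use its standard estimate: the absolute coefficients of all clusters with $m$ factors $g_a$ that contain a given pair sum to at most $C_1^m$, where $C_1$ depends only on $n_c$.

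Fourteen derivatives of such a product give at most $m^{14}$ terms. In each term at most fourteen factors are differentiated. By Hölder's inequality, the term is bounded by

$$
C\,(C\varepsilon^2)^{\max(m-14,0)}\max_a(1+|\eta_a|)^{14},
$$

with the maximum taken over the cluster. For small $\varepsilon$ the sum over $m$ converges. The fourteenth derivatives of $U[V]$ and $F$ are thus bounded by $C\sum_n(1+|\eta_n|)^{14}$. Taylor's theorem and Eq. (16) now give Eq. (14).

For the free energy, let $\mathcal R$ be the sum of $\ln(K/\rho)$ over all blocks. Jensen's inequality yields

$$
\langle\mathcal R\rangle_{\rm exact}\le\ln(Z_P/Z)\le\langle\mathcal R\rangle_{\rm EPr6}. \tag{21}
$$

We need $\langle|\eta_n|^{14}\rangle\le C$ in both ensembles. Choose a window of consecutive blocks that contains the given block and has duration between $1$ and $2$. If $\beta\le2$, take the whole ring. Condition on all other particles, and on particle $n$ outside the window and at its ends.

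Every pair contributes at most $Ch$ to the action of a block. The conditional law is therefore within a constant factor of that of a free bridge in the box.

For the free bridge, $\eta_n$ is a Gaussian of variance at most one, shifted by $\sqrt h\,\Delta/t$. Here $t$ is the duration of the window. The total displacement $\Delta$ ranges over the periodic images with weight proportional to $e^{-\Delta^2/2t}$. The moments of $|\Delta|/\sqrt t$ are bounded, since either $1\le t\le2$ or the path is closed. The moments of $\eta_n$ are then bounded too, and summing Eq. (14) over the $\beta/h$ blocks gives Eq. (15).

At fixed $N$, both $K$ and $\rho$ are at most $e^{Ch}\rho_0(h)$. Equation (14) then implies $|K-\rho|\le Ch^7\rho_0(2h)$. Replacing the factors of $K^{P/8}$ by $\rho$ one at a time gives

$$
\big|K^{P/8}(x,x')-\rho(x,x';\beta)\big|\le C\beta e^{C\beta}h^6\,\rho_0(x,x';\beta+h).
$$

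Summation over windings proves the statement about the density.

### C. Linear, harmonic chain

We turn to the test system of Ref. [3], $V=\frac k2\sum_n(x_n-x_{n+1})^2$ with unit masses, in the limits $N\to\infty$ and $\beta\to\infty$. Its potential is unbounded, but all integrals are Gaussian and can be done directly.

Let $\Omega=\sqrt{2k}$ be the dimer frequency, and put $f=\Omega\tau$, $z=1-\cos q$ and $w=1-z$. Mode $q$ has frequency $\omega=\Omega\sqrt z$. A pair-product action contributes $z$ times the quadratic form of the dimer to this mode.

#### 1. Solution for the EPr4 method

Integration over the middle bead gives a kernel proportional to

$$
\exp\{-[B_+(x+x')^2+B_-(x-x')^2]/4\tau\}.
$$

With $C_f=f\coth f$ and $\Lambda=1+\alpha f^2$,

$$
B_-=w+zC_f,\qquad
B_+=zf\tanh f+\frac{wz\,C_f\,[1-\mathrm{sech}f+(\alpha+\sigma)f^2]^2}{w+zC_f\Lambda^2}. \tag{22}
$$

This is an oscillator kernel with $\tanh^2\omega'\tau=B_+/B_-$ and $\langle x^2\rangle=\tau/(2\sqrt{B_+B_-})$. Its normalization contains an extra factor $\nu$, given by

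$$
\nu^2=\frac{(\Lambda f/\sinh f)^{2z}}{(w+zC_f\Lambda^2)(B_--B_+)}.
$$

With $\kappa=\frac{11}{45}-\frac5{12\sqrt3}\approx0.003882$, the leading terms are

$$
\frac{\delta\omega}{\omega}=\frac{wf^4}2\Big[\kappa+\Big(\frac2{45}-\frac{2\alpha}3\Big)z\Big],\qquad
\frac{\delta\langle x^2\rangle}{\langle x^2\rangle}=-\frac{wf^4}2\Big[\kappa-\frac{2\alpha}3z\Big], \tag{23}
$$

$$
\ln\nu\approx wz\,(3.21+6.20\,z)\times10^{-4}f^6 .
$$

These errors vanish at the dimer frequency, $z=1$.

#### 2. Solution for the EPr6 method

The function $\theta$ is unnecessary here and is omitted. Only $a_1^0\propto e_1$, $a_1^1\propto e_2$ and $a_2^0$ enter.

The Gaussian determinant of a mode first deviates from the exact one in the fourth power of $a_2^0$:

$$
F-U=\tfrac18(\omega h)^8\Big[\tfrac1{9450}-\mathrm{Tr}(a_2^0)^4\Big]\approx1.20\times10^{-10}\,(\omega h)^8 . \tag{24}
$$

The dimer terms in Eq. (16) replace $z^4$ by $z^4-z$, whose zone average is $27/8$.

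The dependence on the end points involves $\langle e_j,(a_2^0)^ne_j\rangle$ with $j=1,2$. These numbers are exact for $n\le3$ because $M$ is banded. The error of the density is therefore $O(f^{12})$.

#### 3. Comparison of the methods

The exact ground state energy is $E_0=\sqrt2\,N\Omega/\pi$. Averages over $q$ weighted with $\omega$ give $\langle z\rangle=4/3$ and $\langle z^2\rangle=32/15$.

For the older methods, $\cosh\omega'\tau$ equals $1+zf^2/2$ for PA, $1+zf^2/2+z^2f^4/24$ for HOA, and $(w+zC_f)/(w+zf/\sinh f)$ for EPr. Table I lists the resulting errors.

**Table I.** Leading relative errors at equal number of beads, with $f=\Omega\beta/P$. The potential energy is measured directly, except for HOA, where the corrected estimator is used.

| Method | $E_0$ | $\langle V\rangle$ |
|---|---|---|
| PA | $-f^2/18$ | $-f^2/6$ |
| EPr | $+f^2/72$ | $-f^2/72$ |
| HOA | $-3.0\times10^{-3}f^4$ | $-1.5\times10^{-2}f^4$ |
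| EPr4 | $-1.5\times10^{-5}f^4+8.7\times10^{-4}f^5$ | $-1.8\times10^{-2}f^4$ |
| EPr6 | $+1.9\times10^{-3}f^7$ | $O(f^{12})$ |

For $\langle V\rangle$, EPr4 is about as accurate as HOA and needs no corrected estimator. For $E_0$ it is considerably more accurate. Its very small $f^4$ coefficient is partly due to a cancellation between modes, so the next term is included. EPr6 exceeds its guaranteed order on this model because the chain is harmonic. The table is asymptotic and does not describe very small $P$.

## IV. SUMMARY

The $P^{-2}$ convergence of the effective propagator method is not a consequence of factorizing over pairs. Shifting one argument of the exact pair density matrix raises the order to four. A block of eight links raises it to six. Both actions are positive, contain no three-body terms, are exact for a dimer, and give $g(r)$ directly on the block boundaries. In asymptotic order, the ranking of EPr and HOA found in Ref. [3] is thereby reversed.

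The linear growth of $P$ with inverse temperature is not removed. For bounded coordination number, Eq. (15) shows that $P=O(\beta\,\delta^{-1/6})$ beads, and at least one block, suffice for an error $\delta$ in the free energy per particle, independently of $N$.

The proofs assume smooth potentials and distinguishable particles. Hard cores, Coulomb singularities and exchange are not covered. No simulations were carried out, and we do not know whether six is the highest order that a pair-product action can reach. EPr4 can use existing pair tables and is the natural candidate for applications. EPr6 additionally needs four derivatives of the smoothed pair potential and a table of $F_a$.
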